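\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\K{\mathcal{K}}
\newcommand\J{\mathcal{J}}
\newcommand\N{\mathcal{N}}
\newcommand\T{\mathcal{T}}
\newcommand\G{\mathbf{G}}
\newcommand\sH{\overline{H}}
\newcommand\pH{\widetilde{\mathbf{H}}}
\newcommand\rS{\widetilde{S}}
\newcommand\PH{\mathrm{PH}}
\newcommand\AT{\mathrm{AT}}
\newcommand\res{\upharpoonright}
\newcommand{\limn}[1]{\operatorname{lim}^{#1}}
\DeclareMathOperator*{\colim}{colim}
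\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[Additivity of Strong Homology]{Additivity of Strong Homology for Polish and Borel Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZFC that strong homology is not additive on $\sigma$-compact Polish spaces, and that it is not additive on analytic subsets of the real line. In contrast, after adding $\beth_\omega$ Cohen reals it is additive and has compact supports on all finite-dimensional Polish spaces. The same assertion for finite-dimensional Borel or coanalytic spaces is equiconsistent with a weakly compact cardinal, as is additivity for a countable sum of copies of the rationals. These results answer questions of Bergfalk and Lambie-Hanson and of Bannister.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two natural ways to extend Steenrod homology from compact metric spaces to a noncompact space $X$. Approximating $X$ from within by compact sets gives Steenrod--Sitnikov homology. Approximating $X$ from without by polyhedra gives the \emph{strong homology} $\sH_*$ of Lisica and Marde\v{s}i\'c, an invariant of strong shape which is the subject of the monograph \cite{SSH}. Strong homology has \emph{compact supports} on $X$ if the two extensions agree, that is, if
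\[\colim_{L\subseteq X\text{ compact}}\sH_p(L)\longrightarrow\sH_p(X)\]
is an isomorphism for every $p\in\ZZ$. It is \emph{additive} on a class of spaces if
\begin{equation}\label{eq:add}
\bigoplus_k\sH_p(X_k)\longrightarrow\sH_p\Big(\coprod_kX_k\Big)
\end{equation}
is an isomorphism for every $p$ whenever the spaces $X_k$ and their sum belong to the class. Compact supports imply additivity.

Marde\v{s}i\'c and Prasolov \cite{MP} discovered that under the Continuum Hypothesis both properties fail for closed subsets of Euclidean space. The obstruction is a derived limit of an inverse system $\mathbf A$ indexed by $\omega^\omega$. Since then, the problem has been to find the classes of spaces on which additivity is consistent. The main results are these.
\begin{itemize}
\item Marde\v{s}i\'c \cite{Mar} refutes compact supports in ZFC, and Prasolov \cite{Pra} refutes additivity. Bergfalk and Lambie-Hanson \cite{BL3} give a simpler counterexample to additivity. The counterexamples to additivity are not metrizable. For compact supports there are also separable metric examples due to Lisica; see the account in \cite[Section 1]{BBM}.
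\item Bergfalk and Lambie-Hanson \cite{BL2} make all higher derived limits of $\mathbf A$ vanish by adding weakly compact many Hechler reals. Bannister, Bergfalk, and Moore \cite{BBM} prove additivity and compact supports for locally compact separable metric spaces in that model.
\item Bannister, Bergfalk, Moore, and Todor\v{c}evi\'c \cite{BBMT} factor these arguments through partition hypotheses $\PH_n$. We write $\PH$ for their conjunction.
\item Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson \cite{BHL} eliminate the large cardinal from \cite{BL2}, and Bannister \cite{Ban} eliminates it from \cite{BBM}. Bannister shows that after adding $\beth_\omega$ Cohen reals, derived limits are additive for all countable sums of towers of abelian groups. We write $\AT$ for this conclusion.
\item Bannister \cite{Ban2} shows that additivity for locally compact separable metric spaces is equivalent to the vanishing of the higher derived limits of $\mathbf A$.
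\end{itemize}

All of the positive results concern locally compact spaces. Bergfalk and Lambie-Hanson ask in \cite[Question 7.2]{BL2} whether strong homology can be additive on Polish spaces, or even on all metric spaces. The closing question of \cite{Ban} asks on which classes it can be additive and have compact supports, and singles out the Polish and the $\sigma$-compact Polish spaces. For each of these classes the answer is negative.

\begin{thm}[ZFC]\label{thm:polish}
There are $\sigma$-compact Polish spaces $\langle X_k\mid k<\omega\rangle$ for which the map \eqref{eq:add} is not surjective when $p=1$. In particular, strong homology neither is additive nor has compact supports on the class of $\sigma$-compact Polish spaces.
\end{thm}

Each $X_k$ is a subset of a Euclidean space, but the dimensions are unbounded. Our main positive theorem shows that this is unavoidable. For finite-dimensional spaces, local compactness can be dropped.

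\begin{thm}\label{thm:positive}
Let $X$ be a finite-dimensional separable metrizable space. Strong homology with arbitrary coefficients has compact supports on $X$ in each of the following cases:
\begin{enumerate}
\item $X$ is Polish and $\AT$ holds;
\item $X$ is coanalytic and $\PH$ holds.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:cohen}
After adding $\chi\geq\beth_\omega$ Cohen reals, strong homology is additive and agrees with Steenrod--Sitnikov homology on all finite-dimensional Polish spaces.
\end{cor}

One might expect that the weakly compact cardinal behind case (2) can be eliminated, as it was in \cite{BHL,Ban}. It cannot, even for countable spaces. Below, $\mathfrak b$ is the bounding number.

\begin{thm}\label{thm:strength}
If $\sH_{-1}(\QQ)=\sH_{-2}(\QQ)=0$, then $\mathfrak b$ is weakly compact in $L$. The following are equiconsistent over ZFC:
\begin{enumerate}
\item there is a weakly compact cardinal;
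\item strong homology has compact supports on finite-dimensional coanalytic spaces;
\item strong homology is additive on finite-dimensional Borel spaces;
\item strong homology is additive for the sum of countably many copies of $\QQ$.
\end{enumerate}
\end{thm}

Finally, case (2) of Theorem \ref{thm:positive} does not extend to analytic spaces under any consistent hypothesis.

\begin{thm}[ZFC]\label{thm:analytic}
Strong homology is not additive on the class of spaces homeomorphic to analytic subsets of $\RR$.
\end{thm}

For Theorem \ref{thm:polish} we iterate an operation on spaces which raises connectivity in the sense of shape theory but, if additivity holds, keeps $\sH_1$ nonzero. On a sum of increasingly connected spaces $\sH_1$ is a product, so additivity refutes itself. For Theorem \ref{thm:positive} we use duality to pass to derived limits over the compact subsets of the complement $Y$ of $X$ in a sphere. We single out a sequence of small ideals of compact subsets of $Y$, to which $\AT$ or $\PH$ applies, and show that they already compute these limits. For the last two theorems we show that the vanishing of such limits trivializes coherent sequences on the ordinals.

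Section \ref{sec:prelim} collects what we need about derived limits and strong homology. Section \ref{sec:polish} proves Theorem \ref{thm:polish}. Section \ref{sec:local} gives a ZFC criterion for compact supports, and Section \ref{sec:tame} verifies it under $\AT$ and under $\PH$. Section \ref{sec:lower} proves Theorems \ref{thm:strength} and \ref{thm:analytic}. We end with some questions. Forcing enters only through quoted results. We assume basic homological algebra, and in Section \ref{sec:duality} some sheaf theory as in \cite{Bre}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}
From now on all spaces are separable and metrizable. A space is Borel, analytic, or coanalytic if it is so in some, equivalently every, Polish space containing it; see \cite{Kec}. We write $\K(Y)$ for the compact subsets of $Y$, ordered by inclusion, and $1_B$ for the indicator function of $B$. The set $\omega^\omega$ is ordered pointwise by $\leq$, and $\leq^*$ is the same relation with finitely many exceptions allowed. The singular chain complex of $U$ is $S(U)$, and $\rS(U)$ is the kernel of its augmentation. Coefficients are integers unless stated otherwise.

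\subsection{Derived limits}
All inverse systems are indexed by directed sets. For a system $\G$ of abelian groups indexed by $P$, the group $\limn{s}\G$ is the $s$th cohomology group of the complex
\[R^s(P,\G)=\prod_{p_0\leq\dots\leq p_s}G_{p_0}\]
with the usual alternating differential. For a system $\mathbf D$ of chain complexes, $\holim\mathbf D$ is the total complex which is $\prod_sR^s(P,\mathbf D_{m+s})$ in degree $m$. A system is \emph{pro-zero} if for every $p$ some bonding map into $G_p$ is zero. The following is standard; see \cite{BK,SSH}.

\begin{fact}\label{fact:holim}
\begin{enumerate}
\item The functor $\holim$ is exact, commutes with products, and takes levelwise quasi-isomorphisms to quasi-isomorphisms.
\item Reindexing along a monotone map with cofinal image induces a quasi-isomorphism on $\holim$. For systems of groups it is an isomorphism in the abelian category pro-Ab.
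\item Each $\limn{s}$ is a functor on pro-Ab, and so vanishes on pro-zero systems. For $s>0$ it vanishes on constant systems and on towers of surjections.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:prozero}
Let $\mathbf D$ be a system of nonnegatively graded chain complexes. If $H_q(\mathbf D)$ is pro-zero for every $q$, then $\holim\mathbf D$ is acyclic.
\end{lem}
\begin{proof}
Let $\tau_m\mathbf D$ be the quotient of $\mathbf D$ which agrees with $\mathbf D$ below degree $m$, is $\mathbf D_m/\partial\mathbf D_{m+1}$ in degree $m$, and is zero above. The kernel of $\tau_m\mathbf D\to\tau_{m-1}\mathbf D$ is quasi-isomorphic to $H_m(\mathbf D)$ placed in degree $m$. By induction, each $\holim\tau_m\mathbf D$ is acyclic. These complexes form a tower of surjections whose limit is $\holim\mathbf D$, so the limit is acyclic too.
\end{proof}

\begin{lem}\label{lem:ss}
Suppose that $P=\bigcup_{t\in T}P_t$, where $T$ and all the $P_t$ are directed and $P_t$ increases with $t$. For systems $\G$ indexed by $P$ there is a natural first quadrant spectral sequence
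\[E_2^{pq}=\limn{p}_{t}\limn{q}(\G\res P_t)\Longrightarrow\limn{p+q}\G.\]
\end{lem}
\begin{proof}
The system $t\mapsto R^q(P_t,\G)$ is a product, over the chains $p_0\leq\dots\leq p_q$ in $P$, of systems which are eventually constant with value $G_{p_0}$. Its limit is therefore $R^q(P,\G)$, and its higher derived limits vanish. So the double complex $R^p(T,t\mapsto R^q(P_t,\G))$ computes $\limn{*}\G$. Its other filtration gives the spectral sequence.
\end{proof}

If $\G_k$ is indexed by $P^k$ for $k<\omega$, the \emph{sum} $\bigoplus_k\G_k$ is indexed by $\prod_kP^k$ and has the group $\bigoplus_k(\G_k)_{x(k)}$ at $x$. This is the coproduct in pro-Ab. The inclusions and projections induce maps
\[\bigoplus_k\limn{s}\G_k\longrightarrow\limn{s}\bigoplus_k\G_k\longrightarrow\prod_k\limn{s}\G_k\]
whose composite is the usual inclusion. We call the coordinates of the second map \emph{components}.

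\begin{defn}
A class of systems is \emph{additive} if the first of these maps is an isomorphism for every $s$ and every sequence $\langle\G_k\mid k<\omega\rangle$ from the class. $\AT$ is the statement that the class of all towers of abelian groups is additive. A system $\G$ is \emph{weakly additive} if for $s>0$ every element of $\limn{s}\bigoplus_{k<\omega}\G$ has only finitely many nonzero components.
\end{defn}

These notions depend only on isomorphism types in pro-Ab. Every member of an additive class is weakly additive.

\begin{fact}[Bannister, {\cite[Theorem 1.2]{Ban}}]\label{fact:cohen}
$\AT$ holds after adding $\chi\geq\beth_\omega$ Cohen reals.
\end{fact}

\subsection{Strong homology}
Let $X$ be any subset of a metrizable ANR, and let $\N(X)$ be the set of its open neighborhoods, ordered by reverse inclusion. Every open cover of $X$ is the trace of an open cover of a neighborhood, so $\N(X)$ is an ANR-resolution of $X$. This yields the following description; see \cite[Sections 6, 7, 17--19]{SSH}.

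\begin{fact}\label{fact:sh}
$\sH_p(X;G)=H_p\big(\holim_{U\in\N(X)}S(U;G)\big)$. For $X'\subseteq X$, the induced map is given by restriction from $\N(X')$ to $\N(X)$.
\end{fact}

For $X\neq\varnothing$ and $p\neq0$ we may use $\rS$ in place of $S$. We write $\pH_q(X)$ for the pro-group $\langle\widetilde H_q(U)\mid U\in\N(X)\rangle$. Both $\sH_p$ and $\pH_q$ are homotopy invariant functors which do not depend on the ambient ANR \cite{SSH,MS}.

The strong homology of $\coprod_kX_k$ is computed from the complexes $\bigoplus_kS(U_k)$, indexed by $\prod_k\N(X_k)$. Thus its elements have components in the groups $\sH_p(X_k)$, and \eqref{eq:add} is always injective. For finite sums it is an isomorphism. It follows that if \eqref{eq:add} is onto for a family of spaces, then it is onto for every subfamily. It also follows that \eqref{eq:add} is onto whenever strong homology has compact supports on the sum, since a compact set meets only finitely many summands.

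\section{A Polish Counterexample in ZFC}\label{sec:polish}

Call a nonempty space $X$ \emph{acyclic below $n$} if $\pH_q(X)$ is pro-zero for all $q<n$.

\begin{lem}\label{lem:product}
If $X_n$ is acyclic below $n$ for each $n\geq1$, then the component map $\sH_1(\coprod_nX_n)\to\prod_n\sH_1(X_n)$ is an isomorphism.
\end{lem}
\begin{proof}
We work with systems indexed by $\prod_n\N(X_n)$. The quotient of $\bigoplus_nS(U_n)$ by $\bigoplus_n\rS(U_n)$ is a constant system concentrated in degree $0$. So $\sH_1(\coprod_nX_n)$ is $H_1(\holim\bigoplus_n\rS(U_n))$. The quotient $\prod_n\rS(U_n)/\bigoplus_n\rS(U_n)$ has homology
\[\prod_n\widetilde H_q(U_n)\Big/\bigoplus_n\widetilde H_q(U_n)\]
in degree $q$. This system is pro-zero, because for every $n>q$ we can find $U_n'\subseteq U_n$ in $\N(X_n)$ such that $\widetilde H_q(U_n')\to\widetilde H_q(U_n)$ is zero. By Lemma \ref{lem:prozero} we may replace the direct sum by the product. Now apply Fact \ref{fact:holim}(1) and (2).
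\end{proof}

The next construction is modeled on the classical comb and flea space. Let $I=[0,1]$, and suppose that $0\in X\subseteq I^N$. Define $j_k\colon I^N\to I^{N+1}$ by $j_k(x)=2^{-k}(x,1)$, and let $J=\{0\}\times I\subseteq I^{N+1}$. Put
\[B=J\cup\bigcup_{k<\omega}j_k[X],\qquad A=B\setminus\{0\},\]
\[\Phi(X)=\{0\}\cup\{((1-t)a,t)\mid a\in A,\ t\in I\}\subseteq I^{N+2}.\]
Thus $B$ is a segment carrying copies of $X$ which converge to its endpoint, and $\Phi(X)$ is the union of $B$ with the cone over $A$.

\begin{lem}\label{lem:phi}
\begin{enumerate}
\item If $X$ is $\sigma$-compact and Polish, then so is $\Phi(X)$.
\item If $X$ is acyclic below $n$, then $\Phi(X)$ is acyclic below $n+1$.
\item If $\sH_1(X)\neq0$ and $\bigoplus_{k<\omega}\sH_1(X)\to\sH_1(\coprod_{k<\omega}X)$ is onto, then $\sH_1(\Phi(X))\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\widehat B=J\cup\bigcup_kj_k[I^N]$. This space is compact, finite-dimensional, and locally contractible, so it is an ANR.

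For (1), both $A$ and $\widehat B\setminus A$ are $\sigma$-compact, so $A$ is $\sigma$-compact and Polish. Apart from the origin and the vertex of the cone, $\Phi(X)$ is homeomorphic to $A\times[0,1)$. Hence $\Phi(X)$ is both $F_\sigma$ and $G_\delta$ in $I^{N+2}$.

Next we describe the inclusion $A\subseteq B$. For $\vec U\in\N(X)^\omega$, with neighborhoods taken in $I^N$, and $m<\omega$, let
\[A(\vec U)=(J\setminus\{0\})\cup\bigcup_kj_k[U_k],\qquad B(\vec U,m)=J\cup\bigcup_{k<m}j_k[U_k]\cup\bigcup_{k\geq m}j_k[I^N].\]
These are exactly the open neighborhoods of $A$ in $\widehat B\setminus\{0\}$ and of $B$ in $\widehat B$. Each is obtained by attaching the relevant sets $U_k$ to a contractible space, at one point each. So the maps $j_k$ identify $\widetilde H_q(A(\vec U))\to\widetilde H_q(B(\vec U,m))$ with the projection
\[\bigoplus_{k<\omega}\widetilde H_q(U_k)\longrightarrow\bigoplus_{k<m}\widetilde H_q(U_k).\]
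We draw three conclusions.
\begin{itemize}
\item[(a)] The map $\pH_q(A)\to\pH_q(B)$ is an epimorphism, and $\pH_q(A)$ is pro-zero whenever $\pH_q(X)$ is.
\item[(b)] The maps $j_k$ induce an isomorphism $\sH_1(\coprod_kX)\cong\sH_1(A)$.
\item[(c)] There is an isomorphism $\sH_1(B)\cong\prod_k\sH_1(X)$ under which $j_k$ induces the inclusion of the $k$th factor.
\end{itemize}
For (b), use the quasi-isomorphisms $\bigoplus_k\rS(U_k)\to\rS(A(\vec U))$. For (c), write a neighborhood of $B$ as $W=J\cup\bigcup_kj_k[U_k]$, where $U_k=I^N$ for all but finitely many $k$. Both of the natural maps
\[\rS(W)\longleftarrow\bigoplus_k\rS(U_k)\longrightarrow\prod_k\rS(U_k)\]
are then quasi-isomorphisms, and Fact \ref{fact:holim} applies.

Let $Z_0$ and $Z_1$ be the parts of $\Phi(X)$ where $t<1$ and $t>0$ respectively. Then $Z_1$ is contractible and $Z_0$ deformation retracts to $B$. Also $Z_0\cap Z_1\cong A\times(0,1)$, and its inclusion into $Z_0$ corresponds up to homotopy to $A\subseteq B$. For $(U,V)\in\N(Z_0)\times\N(Z_1)$, with neighborhoods taken in $I^{N+2}$, there is an exact sequence
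\[0\to\rS(U\cap V)\to\rS(U)\oplus\rS(V)\to\rS(U)+\rS(V)\to0,\]
and the inclusion of the last complex into $\rS(U\cup V)$ is a quasi-isomorphism. Every neighborhood of $\Phi(X)$ has the form $U\cup V$. Every neighborhood $W$ of $Z_0\cap Z_1$ has the form $U\cap V$, with $U=W\cup\{t<1/2\}$ and $V=W\cup\{t>1/2\}$. We obtain exact sequences
\[\pH_q(A)\to\pH_q(B)\to\pH_q(\Phi(X))\to\pH_{q-1}(A),\]
\[\sH_1(A)\to\sH_1(B)\to\sH_1(\Phi(X)).\]
The first sequence and (a) give (2). Under the hypotheses of (3), the second sequence, (b), and (c) show that $\sH_1(\Phi(X))$ contains the nonzero group $\prod_k\sH_1(X)/\bigoplus_k\sH_1(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}]
Let $X_1$ be the boundary of $I^2$, and let $X_{n+1}=\Phi(X_n)$. By Lemma \ref{lem:phi}, $X_n$ is $\sigma$-compact, Polish, and acyclic below $n$. Consider the countable family which contains infinitely many copies of each $X_n$. Suppose that \eqref{eq:add} is onto for this family when $p=1$. Then it is onto for every subfamily. As $\sH_1(X_1)=\ZZ$, Lemma \ref{lem:phi}(3) shows by induction that $\sH_1(X_n)\neq0$ for all $n$. But then Lemma \ref{lem:product} shows that \eqref{eq:add} is not onto for the subfamily $\langle X_n\mid n\geq1\rangle$.
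\end{proof}

\section{From Additivity to Compact Supports}\label{sec:local}

Everything in this section is a theorem of ZFC.

\subsection{Systems of germs}
Fix a compact metric space $(M,d)$ of diameter at most $1$ and a \emph{coefficient family} $\langle G_x\mid x\in M\rangle$ of abelian groups. Let $\Pi=\prod_{x\in M}G_x$. For $Y\subseteq M$, let $E(Y)$ be the group of $f\in\Pi$ which vanish on some neighborhood of $Y$, and let
\[F(Y)=\Pi/E(Y)\]
be the group of germs around $Y$.

An \emph{ideal on $Y$} is a subset $\J$ of $\K(Y)$ which contains all finite subsets of $Y$ and is closed under finite unions and compact subsets. We write
\[H^s(\J)=\limn{s}(F\res\J).\]
For every $B\subseteq M$, multiplication by $1_B$ is an idempotent endomorphism of $F$, and hence of $H^s(\J)$.

\begin{lem}\label{lem:glue}
Let $\J$ be an ideal on $Y$.
\begin{enumerate}
\item If $c\in H^s(\J)$ and every $y\in Y$ has a neighborhood $V_y$ in $M$ with $1_{V_y}c=0$, then $c=0$.
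\item If $\J$ contains $\{y\}\cup\{z_i\mid i<\omega\}$ whenever $z_i\to y$ in $Y$, then $F(Y)\to H^0(\J)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose we are given a neighborhood $V_y$ of each $y\in Y$. By paracompactness there are an open $O\supseteq Y$, a partition $\{B_i\}$ of $O$ which is locally finite in $O$, and points $y_i\in Y$ with $\overline{B_i}\subseteq V_{y_i}$.

For (1), take such a partition. Each compact $K\subseteq Y$ has a neighborhood in $O$ meeting only finitely many $B_i$, so $F(K)=\prod_i1_{B_i}F(K)$. Hence $H^s(\J)=\prod_i1_{B_i}H^s(\J)$. Finally, $1_{B_i}c=1_{B_i}1_{V_{y_i}}c=0$ for every $i$.

For (2), note that a germ around a set is determined by its germs at the points of that set. This gives injectivity. Let $\langle\phi_K\mid K\in\J\rangle$ belong to $H^0(\J)$, and let $f_y\in\Pi$ represent $\phi_{\{y\}}$. We claim that $y$ has a neighborhood $V_y$ such that $f_y$ represents $\phi_{\{z\}}$ for all $z\in V_y\cap Y$. If not, there are counterexamples $z_i\to y$. Let $g$ represent $\phi_K$ for $K=\{y\}\cup\{z_i\mid i<\omega\}$. Then $g=f_y$ near $y$ and $g$ represents every $\phi_{\{z_i\}}$, which is a contradiction.

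Take a partition as above and let $f=\sum_i1_{B_i}f_{y_i}$. Each $z\in Y$ has a neighborhood in $O$ which meets only the finitely many $B_i$ with $z\in\overline{B_i}$. For these $i$, the function $f_{y_i}$ represents $\phi_{\{z\}}$, and therefore so does $f$. Hence $f$ represents every $\phi_K$.
\end{proof}

\subsection{Derived ideals}

\begin{defn}
Let $\J_0$ be an ideal on $Y$. Its \emph{derived ideals} are defined recursively: $\J_{m+1}$ consists of those $K\in\K(Y)$ for which there is an $L\in\J_0$ such that every compact subset of $K\setminus L$ belongs to $\J_m$. We call $\J_0$ \emph{tame} if $F\res\J_m$ is weakly additive for every $m$ and every coefficient family.
\end{defn}

The $\J_m$ form an increasing sequence of ideals on $Y$, and $\J_1$ satisfies the hypothesis of Lemma \ref{lem:glue}(2). For nonempty $L\in\J_0$ and $\vec K\in(\J_m)^\omega$, let
\[L*\vec K=L\cup\bigcup_{k<\omega}\{x\in K_k\mid d(x,L)\leq2^{-k}\}.\]
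This set is compact. Any compact subset of it which misses $L$ is covered by finitely many $K_k$, so $L*\vec K\in\J_{m+1}$. Conversely, if a nonempty $L$ witnesses that $K\in\J_{m+1}$, then $K\subseteq L*\vec K$ for $K_k=\{x\in K\mid d(x,L)\geq2^{-k-1}\}$. Thus, when $Y\neq\varnothing$,
\begin{equation}\label{eq:star}
(L,\vec K)\mapsto L*\vec K\text{ is monotone and has cofinal image in }\J_{m+1}.
\end{equation}

The next lemma is the point at which additivity is used. It converts a statement about sums into a statement about small neighborhoods of a point.

\begin{lem}\label{lem:step}
If $F\res\J_m$ is weakly additive, then the restriction map $H^s(\J_{m+1})\to H^s(\J_m)$ is zero for every $s>0$.
\end{lem}
\begin{proof}
Fix $c\in H^s(\J_{m+1})$ and $y\in Y$. Let $V_k$ be the open ball of radius $2^{-k}$ about $y$. Consider the following exact sequence of systems indexed by $\vec K\in(\J_m)^\omega$, which defines $F'$:
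\[0\to F'(\vec K)\to F(\{y\}*\vec K)\to F(\{y\})\to0.\]
The last system is constant. So the pullback of $c$ to the middle system is the image of some $c'\in\limn{s}F'$.

If $f$ vanishes near $\{y\}*\vec K$, then $1_{V_k}f$ vanishes near $K_k\cap\overline{V_k}$ and off $\overline{V_k}$, and hence near $K_k$. So multiplication by $1_{V_k}$ defines a map $\theta_k\colon F(\{y\}*\vec K)\to F(K_k)$. If $f$ vanishes near $y$, then $1_{V_k}f=0$ for all large $k$. Hence the maps $\theta_k$ combine to a map of systems
\[\theta\colon F'\longrightarrow\bigoplus_{k<\omega}F\res\J_m.\]
As a morphism $F\res\J_{m+1}\to F\res\J_m$ in pro-Ab, $\theta_k$ is restriction followed by multiplication by $1_{V_k}$. Indeed, the two agree as maps from $F((\{y\}*\vec K)\cup K_k)$ to $F(K_k)$. So the $k$th component of $\theta_*c'$ is $1_{V_k}(c\res\J_m)$. By weak additivity this is zero for some $k$. Since $y$ was arbitrary, Lemma \ref{lem:glue}(1) gives $c\res\J_m=0$.
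\end{proof}

We now pass from the derived ideals to all compact sets. This step plays the role that the propagation of trivializations plays in \cite{BHL,Ban}.

\begin{prop}\label{prop:propagate}
Let $\J_0$ be a tame ideal on $Y$. Suppose that for every compact $K\subseteq Y$, the ideal $\J_0\cap\K(K)$ on $K$ is tame. Then $H^s(\K(Y))=0$ for all $s>0$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:ss} to $\J=\bigcup_m\J_m$. For $q>0$, the tower $\langle H^q(\J_m)\mid m<\omega\rangle$ has zero bonding maps by Lemma \ref{lem:step}. For $q=0$, it is eventually constant with value $F(Y)$ by Lemma \ref{lem:glue}(2). Hence $H^0(\J)=F(Y)$ and $H^s(\J)=0$ for $s>0$.

Let $K\in\K(Y)$. By induction on $m$, the derived ideals of $\J_0\cap\K(K)$ are the ideals $\J_m\cap\K(K)$, because a witness $L$ can be replaced by $L\cap K$. So the previous paragraph also shows that $H^0(\J\cap\K(K))=F(K)$ and that $H^q(\J\cap\K(K))=0$ for $q>0$. Apply Lemma \ref{lem:ss} again, now to
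\[\J=\bigcup_{K\in\K(Y)}\J\cap\K(K).\]
The spectral sequence is concentrated in the row $q=0$. It gives $H^s(\K(Y))\cong H^s(\J)$ for all $s$.
\end{proof}

\subsection{Duality}\label{sec:duality}
As in the duality theorems of Steenrod and Sitnikov, we study a subset of a sphere through its complement. Fix an abelian group $G$, and let $\mathcal G^\bullet$ be the Godement resolution of the constant sheaf $G$ on $\RR^n$. For open $U\subseteq\RR^n$, let $\Gamma(U)$ be the chain complex which is $\Gamma_c(U,\mathcal G^{n-q})$ in degree $q$. Extension by zero makes $\Gamma$ a covariant functor. We need Poincar\'e duality in the following well known natural form.

\begin{lem}\label{lem:pd}
The functors $\Gamma$ and $S(-;G)$ on the open subsets of $\RR^n$ are connected by a zigzag of natural quasi-isomorphisms.
\end{lem}
\begin{proof}
Truncate $\mathcal G^\bullet$ by replacing $\mathcal G^n$ with its subsheaf of cocycles and the later terms with zero. Since $\RR^n$ has dimension $n$, the result is a resolution by $c$-soft sheaves. It defines a nonnegatively graded subfunctor $\Gamma'$ of $\Gamma$, and the inclusion is a quasi-isomorphism.

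Let $T$ be either $\Gamma'$ or $S(-;G)$. There is a natural augmentation $T(U)\to G$ which is a quasi-isomorphism when $U$ is nonempty and convex. For $\Gamma'$ it is the map to $H^n_c(\RR^n;G)\cong G$. Let $\check T(U)$ be the total complex of the first quadrant \v{C}ech double complex
\[\bigoplus_{B_0,\dots,B_r}T(B_0\cap\dots\cap B_r),\]
where the $B_i$ range over open balls contained in $U$ with nonempty common intersection. The map $\check T(U)\to T(U)$ is a quasi-isomorphism by the generalized Mayer--Vietoris sequence. This holds for $S$ by the theorem on small simplices, and for $\Gamma'$ by $c$-softness. The augmentation gives a quasi-isomorphism from $\check T(U)$ to the complex with terms $\bigoplus_{B_0,\dots,B_r}G$, which does not depend on $T$. All these maps are natural in $U$.
\end{proof}

\begin{prop}\label{prop:duality}
Let $X\subseteq\RR^n$, let $M=\RR^n\cup\{\infty\}$, and let $Y=M\setminus X$. Suppose that $H^s(\K(Y))=0$ for all $s>0$ and all coefficient families on $M$. Then $\sH_*(-;G)$ has compact supports on $X$.
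\end{prop}
\begin{proof}
Each Godement sheaf has the form $\mathcal G^q(V)=\prod_{x\in V}G^q_x$. Setting $G^q_\infty=0$ gives a coefficient family on $M$, with associated groups $\Pi^q$, $E^q$, and $F^q$. For open $U\subseteq\RR^n$ we have $\Gamma_c(U,\mathcal G^q)=E^q(M\setminus U)$. As $U$ ranges over $\N(X)$, the sets $M\setminus U$ range over a cofinal subset of $\K(Y)$.

Consider the exact sequence $0\to E^q\to\Pi^q\to F^q\to0$ of systems indexed by $\K(Y)$. The middle system is constant, and $\Pi^q\to\lim F^q$ is onto by Lemma \ref{lem:glue}(2). With the hypothesis, this gives $\limn{s}E^q=0$ for all $s>0$. Moreover $\lim E^q=E^q(Y)$. The double complex $R^s(\N(X),\Gamma_c(-,\mathcal G^q))$ lies in the first quadrant, so the inclusion of $E^\bullet(Y)$ into its total complex is a quasi-isomorphism. By Lemma \ref{lem:pd} and Fact \ref{fact:sh}, the natural map
\[H^{n-p}(E^\bullet(M\setminus X))\longrightarrow\sH_p(X;G)\]
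is an isomorphism.

The same holds for every compact $L\subseteq X$ in place of $X$. Indeed, $\K(M\setminus L)$ has a cofinal sequence and $F$ has surjective bonding maps, so the hypothesis is satisfied. These isomorphisms commute with the maps induced by inclusions. Finally, $E^\bullet(M\setminus X)$ is by definition the directed union of the complexes $E^\bullet(M\setminus L)$, and cohomology commutes with directed unions.
\end{proof}

\section{Tame Ideals from Towers and from Partitions}\label{sec:tame}

\subsection{Countably generated ideals}
We first show that $\AT$ implies additivity for much more complicated systems than towers. It is important here that $\AT$ allows arbitrary groups.

\begin{lem}\label{lem:closure}
Let $\T$ be an additive class.
\begin{enumerate}
\item Let $\T'$ be the class of systems $\G$ which, on a cofinal set of indices, fit into an exact sequence $0\to\G'\to\G\to\G''\to0$ with $\G''$ constant and $\G'$ isomorphic in pro-Ab to a countable sum of members of $\T$. Then $\T'$ is additive.
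\item Let $\T^+$ be the class of systems $\G$ whose index set is an increasing union of directed sets $\langle P_j\mid j<\omega\rangle$ with each $\G\res P_j\in\T$. If $\AT$ holds, then $\T^+$ is additive.
\end{enumerate}
\end{lem}
\begin{proof}
A countable sum of countable sums is a countable sum, so the countable sums of members of $\T$ form an additive class. A sum of constant systems is constant, so the constant systems form an additive class. Sums of exact sequences are exact, and (1) follows from the five lemma.

For (2), let $\G_k\in\T^+$ be indexed by $P^k=\bigcup_jP^k_j$. Then $\prod_kP^k$ is the directed union of the sets $\prod_kP^k_{f(k)}$ for $f\in\omega^\omega$. Apply Lemma \ref{lem:ss}, with this decomposition, to $\bigoplus_k\G_k$ and to each of its summands. The direct sum of the spectral sequences of the summands maps to the spectral sequence of the sum. On $E_2^{pq}$ this map is the composite
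\begin{align*}
\bigoplus_k\limn{p}_j\limn{q}(\G_k\res P^k_j)&\longrightarrow\limn{p}_f\bigoplus_k\limn{q}(\G_k\res P^k_{f(k)})\\
&\longrightarrow\limn{p}_f\limn{q}\bigoplus_k(\G_k\res P^k_{f(k)}).
\end{align*}
The first arrow is an isomorphism by $\AT$, and the second because $\T$ is additive. So the map of abutments is an isomorphism.
\end{proof}

\begin{prop}\label{prop:AT}
Assume $\AT$. Every ideal $\J_0$ with a countable cofinal subset is tame.
\end{prop}
\begin{proof}
We may assume that $Y\neq\varnothing$. Let $L_0\subseteq L_1\subseteq\cdots$ be nonempty sets which are cofinal in $\J_0$. Let $\T_m$ be the class of systems $F\res\J_m$, as the coefficient family varies. We show by induction that $\T_m$ is additive. For $m=0$ this follows from $\AT$. By Lemma \ref{lem:closure}, it remains to prove that $\T_{m+1}\subseteq(\T_m')^+$.

Let $P_j$ be the set of $K\in\K(Y)$ such that every compact subset of $K\setminus L_j$ belongs to $\J_m$. Then $\J_{m+1}$ is the increasing union of the directed sets $P_j$. Fix $j$, and let
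\[B_i=\{x\in M\mid2^{-i-1}<d(x,L_j)\leq2^{-i}\}.\]
An element of $\Pi$ vanishes near $L_j$ if and only if it vanishes outside finitely many of the $B_i$. So on the cofinal set of $K\in P_j$ containing $L_j$ there is an exact sequence
\[0\to\bigoplus_{i<\omega}1_{B_i}F(K)\to F(K)\to F(L_j)\to0,\]
whose last system is constant.

We have $1_{B_i}F(K)=1_{B_i}F(K\cap\overline{B_i})$. The monotone map $K\mapsto\langle K\cap\overline{B_i}\mid i<\omega\rangle$ takes values in $\prod_i(\J_m\cap\K(\overline{B_i}))$. Its image is cofinal, since any $\vec K$ in this product lies below the image of $L_j*\vec K$. So the first system is isomorphic in pro-Ab to the sum of the systems $1_{B_i}F\res(\J_m\cap\K(\overline{B_i}))$. Reindexing the $i$th of these along $K\mapsto K\cap\overline{B_i}$ gives $1_{B_i}F\res\J_m$. This belongs to $\T_m$, because it arises from the coefficient family which is $G_x$ on $B_i$ and zero elsewhere. Thus $F\res P_j\in\T_m'$.
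\end{proof}

\subsection{Ideals generated by \texorpdfstring{$\omega^\omega$}{the Baire space}}
An \emph{$n$-flag} is a sequence $(\mathbf x_0,\dots,\mathbf x_n)$ in which $\mathbf x_i$ is an $(i+1)$-tuple from $\omega^\omega$ and each term is a subsequence of the next.

\begin{defn}[\cite{BBMT}]
$\PH_n$ states that for every $c\colon(\omega^\omega)^{n+1}\to\omega$ there is a function $\varphi$, from the nonempty tuples of length at most $n+1$ to $\omega^\omega$, such that
\begin{itemize}
\item $x\leq^*\varphi(x)$ for all $x\in\omega^\omega$;
\item $\varphi(\mathbf x)\leq^*\varphi(\mathbf y)$ whenever $\mathbf x$ is a subsequence of $\mathbf y$;
\item $c(\varphi(\mathbf x_0),\dots,\varphi(\mathbf x_n))$ is the same for all $n$-flags.
\end{itemize}
$\PH$ states that $\PH_n$ holds for every $n$.
\end{defn}

In \cite{BBMT} only strictly increasing functions are used. That version implies the one above, since every function lies below a strictly increasing one.

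\begin{fact}[Bannister--Bergfalk--Moore--Todor\v{c}evi\'c, {\cite[Theorem 6.1]{BBMT}}]\label{fact:hechler}
A finite support iteration of Hechler forcing of weakly compact length forces $\PH$.
\end{fact}

Additivity over products of directed sets is derived from partition hypotheses in \cite{BBMT}. The next lemma adapts the subdivision argument of that paper to the form we need.

\begin{lem}\label{lem:PH}
Assume $\PH$. Every inverse system $\G$ indexed by $(\omega^\omega,\leq)$ is weakly additive.
\end{lem}
\begin{proof}
The sum $\bigoplus_k\G$ is indexed by $P=(\omega^\omega)^\omega$, which we identify with $\omega^\omega$ using a bijection between $\omega\times\omega$ and $\omega$. We continue to write $x(k)\in\omega^\omega$ for the $k$th coordinate of $x\in P$. Note that $x\leq^*y$ implies $x(k)\leq y(k)$ for all but finitely many $k$.

Let $s>0$ and let $z=\langle z_k\mid k<\omega\rangle$ be an $s$-cocycle of the sum. Given a $\leq^*$-increasing $(s+1)$-tuple from $P$, let $\ell$ be least such that the tuple becomes $\leq$-increasing when the first $\ell$ values of each entry are replaced by $0$. Let $N$ be least such that $z_k$ vanishes at the modified tuple for all $k\geq N$. Color the tuple by $(\ell,N)$, and color all other tuples arbitrarily. Apply $\PH_s$ to obtain $\varphi$ and a constant color $(\ell,N)$. Then replace the first $\ell$ values of each $\varphi(\mathbf x)$ by $0$. Now
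\begin{itemize}
\item $x\leq^*\varphi(x)$ for all $x\in P$;
\item $\varphi(\mathbf x)\leq\varphi(\mathbf y)$ whenever $\mathbf x$ is a subsequence of $\mathbf y$;
\item $z_k(\varphi(\mathbf x_0),\dots,\varphi(\mathbf x_s))=0$ for all $s$-flags and all $k\geq N$.
\end{itemize}
For all but finitely many $k$, the set $\{\varphi(x)(k)\mid x\in P\}$ is cofinal in $(\omega^\omega,\leq)$. Otherwise we could choose $w\in P$ such that $w(k)$ witnesses the failure for infinitely many $k$, contrary to $w\leq^*\varphi(w)$. Fix such a $k\geq N$. It suffices to show that $z_k$ is a coboundary.

For $w\in P$, let $P_w=\{x\in P\mid x(k)\geq w(k)\}$, and choose $g(w)\in P$ with $\varphi(g(w))\in P_w$. For $Q\subseteq P$, let $C_r(Q)$ be the free abelian group on the chains $\vec x=(x_0\leq\dots\leq x_r)$ in $Q$, with the usual boundary $\partial$. For $r\leq s$ and nonempty $a\subseteq\{0,\dots,r\}$, let $\varphi_a(\vec x)=\varphi(\langle g(x_i)\mid i\in a\rangle)$. Define
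\[\sd(\vec x)=\sum_\pi\operatorname{sgn}(\pi)\big(\varphi_{\{\pi(0)\}}(\vec x),\varphi_{\{\pi(0),\pi(1)\}}(\vec x),\dots,\varphi_{\{0,\dots,r\}}(\vec x)\big)\in C_r(P),\]
where $\pi$ ranges over the permutations of $\{0,\dots,r\}$. This is the formula for barycentric subdivision, so $\sd$ commutes with $\partial$ and preserves the augmentation.

Both $\vec x$ and $\sd(\vec x)$ lie in $C_r(P_{x_0})$. Each $P_w$ is directed, so $C_*(P_w)$ has no reduced homology. Also $P_{w'}\subseteq P_w$ when $w\leq w'$. By the acyclic carrier theorem there are homomorphisms $h\colon C_r(P)\to C_{r+1}(P)$ for $r\leq s$ such that
\[h(\vec x)\in C_{r+1}(P_{x_0})\quad\text{and}\quad\vec x-\sd(\vec x)=\partial h(\vec x)+h(\partial\vec x).\]
Evaluating $z_k$ and projecting to $G_{w(k)}$ gives a homomorphism $z^w\colon C_s(P_w)\to G_{w(k)}$. It vanishes on boundaries, because $z_k$ is a cocycle. For an $s$-chain $\vec x$ we have $z^{x_0}(\sd(\vec x))=0$ by the choice of $\varphi$, so $z_k(\vec x)=z^{x_0}(h(\partial\vec x))$. This says that $z_k$ is the coboundary of $\vec y\mapsto z^{y_0}(h(\vec y))$.
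\end{proof}

\begin{prop}\label{prop:PH}
Assume $\PH$. If there is a monotone map from $\omega^\omega$ to the ideal $\J_0$ with cofinal image, then $\J_0$ is tame.
\end{prop}
\begin{proof}
We may assume that $Y\neq\varnothing$ and that the map takes nonempty values. Since $\omega^\omega\times(\omega^\omega)^\omega\cong\omega^\omega$, induction using \eqref{eq:star} gives such a map for every $\J_m$. So $F\res\J_m$ is isomorphic in pro-Ab to a system indexed by $\omega^\omega$, and Lemma \ref{lem:PH} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
By the Menger--N\"obeling theorem we may assume that $X\subseteq\RR^n$. Let $M=\RR^n\cup\{\infty\}$ and $Y=M\setminus X$.

If $X$ is Polish, then $Y$ is the union of countably many compact sets. Let $\J_0$ be the ideal which they generate. If $X$ is coanalytic, fix a continuous surjection $f\colon\omega^\omega\to Y$. Let $\J_0$ be the ideal generated by the compact sets $f[\{z\mid z\leq x\}]$ for $x\in\omega^\omega$.

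In the first case $\J_0$ satisfies the hypothesis of Proposition \ref{prop:AT}, and in the second case that of Proposition \ref{prop:PH}. Both hypotheses pass to $\J_0\cap\K(K)$ for compact $K\subseteq Y$, by intersecting the generators with $K$. The theorem now follows from Propositions \ref{prop:propagate} and \ref{prop:duality}.
\end{proof}

Corollary \ref{cor:cohen} follows by Fact \ref{fact:cohen}.

\section{From Additivity to Trivialization on the Ordinals}\label{sec:lower}

Coherent sequences on $\omega_1$ underlie the nonmetrizable counterexample of \cite{BL3}. In this section we show that they can be detected by subsets of the line.

\subsection{Subsets of the line}
Let $C(K)$ be the group of continuous functions from $K$ to $\ZZ$. For a zero-dimensional space $Y$, let
\[\mathbf C(Y)=\langle C(K)\mid K\in\K(Y)\rangle,\qquad h^s(Y)=\limn{s}\mathbf C(Y).\]
Each $h^s$ is a contravariant functor, and $h^0(Y)=C(Y)$.

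Embed $Y$ in $(0,1)$. The neighborhoods of $[0,1]\setminus Y$ in $[0,1]$ are the sets $U=[0,1]\setminus K$ for $K\in\K(Y)$. Each is a disjoint union of intervals, so $S(U)\to H_0(U)$ is a quasi-isomorphism. The components of $U$ other than that of $0$ correspond to the nonempty clopen initial segments of $K$, whose indicator functions form a basis of $C(K)$. Hence $[a]\mapsto(1,1_{[0,a]}\res K)$ is a natural isomorphism $H_0(U)\cong\ZZ\oplus C(K)$. For $s>0$ and zero-dimensional $Y,Y_k\subseteq(0,1)$ we obtain
\begin{equation}\label{eq:line}
\sH_{-s}([0,1]\setminus Y)\cong h^s(Y),\qquad\sH_{-s}\Big(\coprod_k([0,1]\setminus Y_k)\Big)\cong\limn{s}\bigoplus_k\mathbf C(Y_k),
\end{equation}
compatibly with components. Since $\QQ$ is homeomorphic to $\QQ\cap[0,1]$, a special case is
\begin{equation}\label{eq:Q}
\sH_{-s}(\QQ)\cong h^s(\omega^\omega).
\end{equation}

\begin{lem}\label{lem:nonadd}
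Suppose that $s>0$ and $h^s(Y)\neq0$. Then there are nonempty clopen sets $Y_k\subseteq Y$ such that, however they are embedded in $(0,1)$, the map \eqref{eq:add} for the spaces $[0,1]\setminus Y_k$ is not onto in degree $-s$.
\end{lem}
\begin{proof}
Let $0\neq c\in h^s(Y)$. If every point had a clopen neighborhood on which $c$ vanishes, we could partition $Y$ into clopen sets $W_i$ on which $c$ vanishes. This is impossible, since $C(K)=\prod_iC(K\cap W_i)$ gives $h^s(Y)=\prod_ih^s(W_i)$. So there is a point $y$ with a decreasing clopen neighborhood base $\langle Y_k\mid k<\omega\rangle$ such that $c\res Y_k\neq0$ for every $k$.

For $\vec K\in\prod_k\K(Y_k)$, the set $K^*=\{y\}\cup\bigcup_kK_k$ is compact. The formula $f\mapsto\langle(f-f(y))\res K_k\mid k<\omega\rangle$ defines a map $C(K^*)\to\bigoplus_kC(K_k)$, and hence a morphism $\mathbf C(Y)\to\bigoplus_k\mathbf C(Y_k)$ in pro-Ab. Its $k$th coordinate differs from restriction by a morphism which factors through the constant system $\ZZ$. So the image of $c$ has $k$th component $c\res Y_k\neq0$ for every $k$. Now use \eqref{eq:line}.
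\end{proof}

\subsection{Trivializing coherent sequences}
Let $\kappa$ be a regular uncountable cardinal. A sequence $e=\langle e_\alpha\colon\alpha\to\ZZ\mid\alpha<\kappa\rangle$ is \emph{coherent} if $e_\alpha$ and $e_\beta\res\alpha$ differ at only finitely many points whenever $\alpha<\beta$. It is \emph{trivial on $A\subseteq\kappa$} if there is a function on $A$ which, for each $\alpha$, agrees with $e_\alpha$ at all but finitely many points of $A\cap\alpha$. The sets on which $e$ is trivial are closed under subsets and finite unions. We call $e$ \emph{trivial} if it is trivial on $\kappa$.

\begin{fact}\label{fact:coherent}
\begin{enumerate}
\item There is a coherent sequence of finite-to-one functions on $\omega_1$ \cite{Tod}. Such a sequence is not trivial on any uncountable set.
\item If $\kappa$ is not weakly compact in $L$, then $\square(\kappa)$ holds (Jensen, Todor\v{c}evi\'c; see \cite{Tod}). If $\square(\kappa)$ holds, then there is a nontrivial coherent sequence on $\kappa$ (see \cite{Kon} and \cite[Section 3]{BL1}).
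\end{enumerate}
\end{fact}

Give $2^{\leq\omega}$ its usual compact zero-dimensional topology, in which $T=2^{<\omega}$ is a dense set of isolated points. A sequence $\langle y_\xi\mid\xi<\kappa\rangle$ of distinct points of $Y$ is \emph{escaping} if every compact subset of $Y$ contains fewer than $\kappa$ of them.

\begin{prop}\label{prop:trivial}
Let $Y\subseteq2^\omega$, and suppose that $h^2(Y\cup T)=0$ and that $h^1(K\cup T)=0$ for all $K\in\K(Y)$. Let $\langle y_\xi\mid\xi<\kappa\rangle$ be escaping in $Y$, and let $e$ be a coherent sequence on $\kappa$. Then every $y\in Y$ has a finite initial segment $t$ such that $e$ is trivial on $\{\xi\mid t\subseteq y_\xi\}$. In particular, $\kappa$ is a countable union of sets on which $e$ is trivial.
\end{prop}
\begin{proof}
For $K\in\K(Y)$, let $D(K)$ be the group of functions $T\to\ZZ$ which are constant near each point of $K$. Restriction identifies $C(K\cup T)$ with $D(K)$. Apply Lemma \ref{lem:ss} to
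\[\K(Y\cup T)=\bigcup_{K\in\K(Y)}\K(K\cup T).\]
Since $E_2^{01}=0$, the group $E_2^{20}=\limn{2}D$ embeds in $h^2(Y\cup T)=0$. Hence $\limn{1}(\ZZ^T/D)=0$.

Let $b_\xi\in\ZZ^T$ be the indicator function of the set of initial segments of $y_\xi$. Then $b_\xi\in D(K)$ if $y_\xi\notin K$, while no nonzero multiple of $b_\xi$ belongs to $D(\{y_\xi\})$. Let $\alpha(K)<\kappa$ be the least ordinal which contains $\{\xi\mid y_\xi\in K\}$ as a subset. For $\alpha,\beta\geq\alpha(K)$, consider the finite sum
\[\Delta_K(\alpha,\beta)=\sum_{y_\xi\in K}(e_\beta(\xi)-e_\alpha(\xi))\,b_\xi.\]
If $K\subseteq L$ and $\alpha,\beta\geq\alpha(L)$, then $\Delta_L(\alpha,\beta)\equiv\Delta_K(\alpha,\beta)$ modulo $D(K)$. It follows that $(K,L)\mapsto\Delta_K(\alpha(K),\alpha(L))$ is a $1$-cocycle of $\ZZ^T/D$. So there are $\mu_K\in\ZZ^T$ such that
\[\mu_L-\mu_K\equiv\Delta_K(\alpha(K),\alpha(L))\pmod{D(K)}\]
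whenever $K\subseteq L$. For $\alpha\geq\alpha(K)$, put $\mu^\alpha_K=\mu_K+\Delta_K(\alpha(K),\alpha)$. Then
\begin{align}
\mu^\alpha_L&\equiv\mu^\alpha_K\pmod{D(K)}&&\text{if }K\subseteq L\text{ and }\alpha\geq\alpha(L),\label{eq:mu1}\\
\mu^\beta_{\{y_\xi\}}-\mu^\alpha_{\{y_\xi\}}&=(e_\beta(\xi)-e_\alpha(\xi))\,b_\xi&&\text{if }\xi<\alpha,\beta.\label{eq:mu2}
\end{align}
Now fix $y\in Y$.

\begin{claim}
For each $\alpha\geq\alpha(\{y\})$ there is a finite initial segment $t_\alpha$ of $y$ such that $\mu^\alpha_{\{y\}}\equiv\mu^\alpha_{\{y_\xi\}}$ modulo $D(\{y_\xi\})$ whenever $\xi<\alpha$ and $t_\alpha\subseteq y_\xi$.
\end{claim}
\begin{proof}
Otherwise there are counterexamples $\xi_i<\alpha$ with $y_{\xi_i}\to y$. The set $K=\{y\}\cup\{y_{\xi_i}\mid i<\omega\}$ is compact, and $\alpha(K)\leq\alpha$. By \eqref{eq:mu1}, the function $\mu^\alpha_K-\mu^\alpha_{\{y\}}$ is constant near $y$, so it belongs to $D(\{y_{\xi_i}\})$ for large $i$. By \eqref{eq:mu1} again, so does $\mu^\alpha_K-\mu^\alpha_{\{y_{\xi_i}\}}$. This contradicts the choice of $\xi_i$.
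\end{proof}

The sum defining $\Delta_{\{y\}}$ has at most one term, so $\mu^\alpha_{\{y\}}$ takes only countably many values as $\alpha$ varies. Hence there is an unbounded $B\subseteq\kappa$ on which both $t_\alpha$ and $\mu^\alpha_{\{y\}}$ are constant. Let $t$ be the constant value of $t_\alpha$, and let $A=\{\xi\mid t\subseteq y_\xi\}$. Suppose that $\alpha<\beta$ are in $B$ and that $\xi\in A\cap\alpha$. By the claim and \eqref{eq:mu2}, the function $(e_\beta(\xi)-e_\alpha(\xi))b_\xi$ belongs to $D(\{y_\xi\})$, so $e_\alpha(\xi)=e_\beta(\xi)$. Thus $\bigcup_{\alpha\in B}e_\alpha\res A$ is a function, and it trivializes $e$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $Y\subseteq2^\omega$ be coanalytic and not Borel. A $\mathbf\Pi^1_1$-rank $Y\to\omega_1$ has unbounded range and is bounded on every analytic subset of $Y$ \cite[Sections 34 and 35]{Kec}. So any $\omega_1$-sequence of points of strictly increasing rank is escaping. By Fact \ref{fact:coherent}(1), the hypothesis on $Y$ in Proposition \ref{prop:trivial} must fail. The spaces $Y\cup T$ and $K\cup T$ are zero-dimensional and coanalytic, so some such space has $h^1\neq0$ or $h^2\neq0$. Lemma \ref{lem:nonadd} now gives analytic subsets of $[0,1]$ for which \eqref{eq:add} is not onto. Their sum is homeomorphic to an analytic subset of $\RR$.
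\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strength}]
Suppose that $\sH_{-1}(\QQ)=\sH_{-2}(\QQ)=0$. Every nonempty zero-dimensional Polish space is homeomorphic to a retract of $\omega^\omega$ \cite[2.8 and 7.8]{Kec}. So $h^1$ and $h^2$ vanish on all such spaces by \eqref{eq:Q}. Let $Y\subseteq2^\omega$ be homeomorphic to $\omega^\omega$. Then $Y\cup T$ and the spaces $K\cup T$ are Polish, and Proposition \ref{prop:trivial} applies to $Y$. Compact subsets of $\omega^\omega$ are bounded, so an unbounded $<^*$-increasing sequence of length $\mathfrak b$ gives an escaping sequence $\langle y_\xi\mid\xi<\mathfrak b\rangle$ in $Y$.

Let $e$ be a coherent sequence on $\mathfrak b$. By Proposition \ref{prop:trivial}, we can partition $\mathfrak b$ into sets $\langle A_k\mid k<\omega\rangle$ on each of which $e$ is trivial. Choose $y\in Y$ and pairwise disjoint nonempty clopen sets $W_k\subseteq Y$ such that every neighborhood of $y$ contains all but finitely many $W_k$. Fix homeomorphisms $g_k\colon Y\to W_k$, and put $y'_\xi=g_k(y_\xi)$ for $\xi\in A_k$. This sequence is again escaping, because $\mathfrak b$ is regular and uncountable. Applying Proposition \ref{prop:trivial} to it at the point $y$, we find that $e$ is trivial on $\bigcup_{k\geq m}A_k$ for some $m$. So $e$ is trivial. By Fact \ref{fact:coherent}(2), $\mathfrak b$ is weakly compact in $L$.

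We turn to the equiconsistency. By Fact \ref{fact:hechler} and Theorem \ref{thm:positive}, (1) implies that (2) holds in a forcing extension. Clearly (2) implies (3), and (3) implies (4). Assume (4). Every nonempty clopen subset of $\omega^\omega$ is homeomorphic to $(0,1)\setminus\QQ$, so Lemma \ref{lem:nonadd} shows that $h^s(\omega^\omega)=0$ for all $s>0$. By \eqref{eq:Q} and the first part of the proof, (1) holds in $L$.
\end{proof}

\begin{cor}
In the model of Corollary \ref{cor:cohen}, $\sH_{-2}(\QQ)\neq0$, and strong homology is not additive on countable metric spaces.
\end{cor}
\begin{proof}
Let $Y$ be as in the last proof. Each $K\cup T$ is $\sigma$-compact, so a copy of it in $(0,1)$ has Polish complement. Steenrod--Sitnikov homology vanishes in negative degrees, so $h^1(K\cup T)=0$ by \eqref{eq:line} and Corollary \ref{cor:cohen}. Since $\mathfrak b=\omega_1$ in this model, Proposition \ref{prop:trivial} and Fact \ref{fact:coherent}(1) give $h^2(Y\cup T)\neq0$. Hence $h^2(\omega^\omega)\neq0$. Now apply \eqref{eq:Q} and Lemma \ref{lem:nonadd}.
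\end{proof}

\begin{rem}
The use of negative degrees in this section is inessential. If $\mathbb S^q$ is the $q$-sphere, then the sets $U\times\mathbb S^q$ are cofinal among the neighborhoods of $X\times\mathbb S^q$. So $\sH_p(X\times\mathbb S^q)\cong\sH_p(X)\oplus\sH_{p-q}(X)$, naturally in $X$. Multiplying by a sphere therefore moves each failure of additivity above into a positive degree.
\end{rem}

\section{Conclusion}
Several questions remain. The proof of Proposition \ref{prop:AT} applies $\AT$ to towers of large groups, even when the coefficients of strong homology are the integers. For locally compact spaces, the system $\mathbf A$ alone suffices by \cite{Ban2}.

\begin{question}
Suppose that $\limn{s}\mathbf A=0$ for all $s>0$. Does integral strong homology have compact supports on all finite-dimensional Polish spaces?
\end{question}

Theorem \ref{thm:strength} suggests that $\QQ$ may be a universal test space for the coanalytic case.

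\begin{question}
Suppose that $\sH_p(\QQ;G)=0$ for all $p<0$ and all abelian groups $G$. Does strong homology have compact supports on all finite-dimensional coanalytic spaces? How small can $\mathfrak b$ be under this hypothesis?
\end{question}

Finally, our positive results use separability through the embedding into a sphere.

\begin{question}
Is it consistent that strong homology is additive on finite-dimensional completely metrizable spaces of arbitrary weight?
\end{question}

\end{document}
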